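\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sphere}{\mathbb S^3}
\newcommand{\onesum}{\mathbin{\text{-{}-}}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\title[Sums and satellites of handlebody-knots]{The crossing number of
$1$-sums and satellites of handlebody-knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the crossing number of handlebody-knots with
$\partial$-irreducible exteriors is additive under $1$-sum up to a universal
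factor, independent of the genera and of the number of summands. We also extend
Lackenby's inequality for satellite knots to companions of every genus, provided
the companion has anannular exterior or the satellite is atoroidal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{handlebody-knot} we mean a handlebody $V\subset\sphere$ of any genus,
taken up to ambient isotopy; its exterior is denoted by $E(V)$. Any spatial graph
having $V$ as a regular neighborhood is a \emph{spine} of $V$, and the
\emph{crossing number} $c(V)$ is the least number of crossings in a diagram of a
spine. If $V_1,V_2$ lie on opposite sides of a $2$-sphere and meet it in the same
disk, their union is the \emph{$1$-sum} $V_1\onesum V_2$. We call $V$
\emph{$\partial$-irreducible} if it has positive genus and $\partial V$ is
incompressible in $E(V)$. Knotted solid tori are $\partial$-irreducible. By
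Tsukui \cite{Tsu:75}, so is every genus two handlebody-knot that is not a $1$-sum
of two solid tori.

Genus two handlebody-knots have been tabulated up to six crossings by
Ishii-Kishimoto-Moriuchi-Suzuki \cite{IKMS:12}, and with seven crossings by
Bellettini-Paolini-Paolini-Wang \cite{BPPW:25}. The latter ask
\cite[Section 3.4]{BPPW:25} whether a minimal diagram of a $1$-sum has
connectivity $1$, as does the diagram obtained by joining diagrams of the summands
with an edge. They ask a similar question for $2$-sums. Both are versions of the
additivity problem for the crossing number, with the added difficulty that the
minimum is taken over infinitely many spines.

For knots, Lackenby proved that
$c(K_1\#\cdots\#K_r)\geq\frac1{152}\sum c(K_i)$ \cite{Lac:09}, and that
\begin{equation}\label{eq:satellite}
c(L)\leq 10^{13}\,c(K)
\end{equation}
whenever $K$ is a satellite knot with companion $L$ \cite{Lac:14b}. See
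\cite{QiuWan:24}, \cite{Ket:26} for later work, and \cite{Bod:18} for a relation
with $\theta$-curves. If $V_1$ is a solid torus, then \eqref{eq:satellite},
applied to a suitable cycle of a spine, bounds $c(V_1)$ in terms of
$c(V_1\onesum V_2)$. In higher genus the cycles of a spine do not suffice: they can
all be unknotted, as in Kinoshita's $\theta$-curve. Our main result applies in
every genus.

\begin{theorem}\label{teo:sum}
There is a universal constant $C$ such that, if $V_1,\dots,V_r$ are
$\partial$-irreducible handlebody-knots and $V_0$ is any handlebody-knot, possibly
a ball, then
\[
c(V_1)+\cdots+c(V_r)\leq C\,c(V_0\onesum V_1\onesum\cdots\onesum V_r).
\]
\end{theorem}

\begin{corollary}\label{cor:sum}
If each $V_i$ is $\partial$-irreducible or has genus at most two, then
\[
\frac1C\sum_{i=1}^r c(V_i)\leq c(V_1\onesum\cdots\onesum V_r)
\leq\sum_{i=1}^r c(V_i).
\]
\end{corollary}

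For such sums, the evident diagram with connectivity $1$ is thus minimal up to the
factor $C$. An arbitrary summand satisfies the same bound after trivial handles
are added to it. Let $O_m$ be the trivial handlebody-knot of genus $m$.

\begin{theorem}\label{teo:stable}
There is a universal constant $C$ such that, for any handlebody-knots $V_1,V_2$,
we have $c(V_1\onesum O_m)\leq C\,c(V_1\onesum V_2)$ for some $m\geq0$.
\end{theorem}

A handlebody-knot $W$ of positive genus is a \emph{companion} of $V$, and $V$ is a
\emph{satellite} of $W$, if $V\subset\intr W$ and $\partial W$ is incompressible in
$E(V)$. Given a $3$-manifold $Z$ and a union $S$ of components of $\partial Z$, the
pair $(Z,S)$ is \emph{anannular} if every incompressible annulus in $Z$ with
boundary in $S$ is parallel into $S$. We call $V$ \emph{atoroidal} if every
subgroup $\mathbb Z^2$ of $\pi_1(E(V))$ is conjugate into the image of
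$\pi_1(\partial V)$.

\begin{theorem}\label{teo:companion}
There is a universal constant $C$ such that, for every genus $g$ companion $W$ of
a handlebody-knot $V$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $c(W)\leq C\,c(V)$ if $(E(W),\partial W)$ or $(W-\intr V,\partial W)$ is
anannular;
\item $c(W)\leq C\,c(V)$ if $g=1$;
\item $c(W)\leq C g^6\,c(V)$ if $V$ is atoroidal.
\end{enumerate}
\end{theorem}

Taking $V$ to be a solid torus, we obtain lower bounds for classical knots. Part
(i) applies to every knot that meets all essential disks of $W$, when $E(W)$ is
hyperbolic with totally geodesic boundary. Part (iii) applies to every companion
of a hyperbolic knot. Part (ii) gives a bound for $2$-sums; see Corollary
\ref{cor:twosum}.

We do not estimate $C$, which is very large, and we make no claim about exact
additivity. Theorem \ref{teo:companion} leaves out the case where $g\geq2$, both
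sides of $\partial W$ contain essential annuli, and $V$ is not atoroidal.

The plan of the proof is that of \cite{Lac:14b}. One builds a cell structure from a
minimal diagram, normalizes the boundary of the companion, replaces the regions
between parallel sheets with $2$-handles, and looks for a short spine in what is
left. In genus one the last step is Lackenby's core curve theorem \cite{Lac:14a},
and we borrow his use of the Brouwer fixed point theorem. In higher genus the
meridian disks are not unique, and we single out a good system of them by giving
the edges rationally independent weights. For Theorem \ref{teo:companion}(iii) we
must also allow essential annuli between parallel sheets. We bound the length of a
chain of such annuli by a version of an argument of Cooper-Long \cite{CooLon:99},
Li \cite{Li:02} and Boyer-Culler-Shalen-Zhang \cite{BCSZ:05}.

Section \ref{sec:prelim} fixes the notation. Short spines are constructed in
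Section \ref{sec:spines}, and Section \ref{sec:cutting} prepares the cell structure
in which they are sought. Theorems \ref{teo:sum} and \ref{teo:stable} are proved in
Section \ref{sec:sums}, and Theorem \ref{teo:companion} in Section
\ref{sec:companions}.

\section{Preliminaries}\label{sec:prelim}

We work in the PL category. Constants implicit in $O(\cdot)$ are universal. The
frontier of a subset $F$ is denoted by $\fr F$.

\subsection{Diagrams}
Two simplices in $\mathbb R^3\subset\sphere$ \emph{overlap} if their vertical
projections to $\mathbb R^2$ meet.

\begin{lemma}\label{lm:model}
Let $c(V)=n\geq1$. By adding to $V$ a regular neighborhood of some disjoint proper
disks in $E(V)$, one obtains a handlebody-knot $V'$ with the following property.
After an isotopy, $V'$ has a spine $\Gamma$ lying in the interior of a convex
polytope $Q\subset\mathbb R^3$ and in the $1$-skeleton of a linear triangulation
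$K$ of $Q$, where $K$ has $O(n)$ simplices, each overlapping $O(1)$ others.
\end{lemma}

\begin{proof}
In a minimal diagram, contract crossing-free edges with distinct endpoints as long
as there are any. The remaining crossing-free edges are loops, and they bound disks
with disjoint interiors above the diagram. Adding neighborhoods of these disks to
$V$ gives $V'$, and deleting the loops gives a diagram of $V'$. Its underlying plane
graph is connected and has at most $4n$ edges, as each of them ends at a crossing.

Replace the vertices of the spine of valence greater than three with trivalent
trees, and divide each edge of the plane graph into three. In each face, insert a
ring of triangles along the boundary and triangulate the inner polygon by a zigzag.
This gives a simplicial triangulation of the $2$-sphere with $O(n)$ triangles and
bounded valence. By F\'ary's theorem it can be drawn in $\mathbb R^2$ with straight
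edges, one of the zigzag triangles being the outer face.

Let $Q$ be the product of the resulting large triangle with $[-1,2]$. Cut it into
prisms over the small triangles and at heights $0$ and $1$, and let $K$ be the
barycentric subdivision. Draw the overpasses at height $1$, the rest of the diagram
at height $0$, and join them by vertical edges.
\end{proof}

\begin{lemma}\label{lm:count}
Let $G$ be a graph made of straight segments, each lying in a tetrahedron of $K$,
with at most $N$ in any tetrahedron. Then $G$ has a diagram with $O(N^2n)$
crossings.
\end{lemma}

\begin{proof}
Project in a generic direction close to the vertical. Two segments cross at most
once, and only if their tetrahedra overlap.
\end{proof}

\subsection{Normal surfaces}
A \emph{band} is a triangulated annulus in which every triangle has one edge on the
boundary and two edges joining the two boundary circles. A \emph{plated
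triangulation} of a compact orientable $3$-manifold $M$ presents $M$ as the union
of a simplicially triangulated $3$-manifold $M^\circ$ and some disjoint $2$-handles
$D^2\times I$, the \emph{plates}, attached along bands that are subcomplexes of
$\partial M^\circ$. The disks $D^2\times\partial I$ are the \emph{caps}. Vertices,
edges and triangles of $M$ are those of $M^\circ$, and the \emph{$3$-cells} are the
tetrahedra and the plates.

A \emph{normal disk} is a normal triangle or quadrilateral in a tetrahedron, or a
disk in a plate bounded by a normal core curve of its band. A properly embedded
surface $S$ is \emph{normal} if it meets every $3$-cell in normal disks. The
\emph{cells} of $S$ are its points on edges, its normal arcs and its normal disks.
Two cells are \emph{parallel} if they lie in the same edge, triangle or $3$-cell
and are normally isotopic there. We refer to \cite{Mat:07} for normal surface
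theory, and recall the following fact.
\begin{enumerate}[label=(N1)]
\item A normal surface, or a normal system of curves, is determined up to normal
isotopy by its numbers of intersection with the edges.
\end{enumerate}

Suppose $S$ is two-sided. Let $\widetilde S$ be the frontier of a thin product
neighborhood of $S$; it consists of two parallel copies of $S$, which we co-orient
away from $S$. A cell $\tau$ of $\widetilde S$ is \emph{covered} if another cell of
$\widetilde S$ is parallel to $\tau$ and lies on the side to which $\tau$ points.
The nearest such cell is denoted by $h(\tau)$, and the closed product region between
$\tau$ and $h(\tau)$ is a \emph{gap}. A normal disk of $\widetilde S$ that is not
covered is \emph{exposed}. The covered cells form a subcomplex
$\Pi\subset\widetilde S$, and crossing the gaps realizes $h$ as a cellular
involution of $\Pi$.

If $\tau$ is covered, each triangle or $3$-cell containing $\tau$ contains one cell
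incident to $\tau$ and one incident to $h(\tau)$. If either of these is covered,
$h$ exchanges them. This has the following consequence.
\begin{enumerate}[label=(N2)]
\item For every subcomplex $F\subset\Pi$ we have $h(\fr F)=\fr h(F)$, and $h|_F$
extends to a homeomorphism between regular neighborhoods of $F$ and $h(F)$ in
$\widetilde S$ that matches their intersections with $\partial M$.
\end{enumerate}

\subsection{Annuli}
Let $Z$ be a compact orientable irreducible $3$-manifold and $S$ an incompressible
union of components of $\partial Z$. A path with ends on $S$ is \emph{essential} if
it is not homotopic into $S$ relative to its ends. We use two classical results.
\begin{enumerate}[label=(A\arabic*)]
\item An incompressible annulus with boundary in $S$ whose spanning arc is
inessential is parallel into $S$ \cite[Section 5]{Wal:68}.
\item If some $\pi_1$-injective map $(S^1\times I,S^1\times\partial I)\to(Z,S)$
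sends a spanning arc to an essential path, then $(Z,S)$ is not anannular
\cite{JacSha:79}.
\end{enumerate}

\section{Short spines}\label{sec:spines}

In this section $M$ has a plated triangulation. A \emph{meridian system} of a
component of $\partial M$ of genus $g\geq1$ consists of $g$ disjoint simple closed
curves in it that bound disks in $M$ and have connected complement. For a
triangulated solid torus, the next statement is essentially
\cite[Theorem 1.1]{Lac:14a}.

\begin{proposition}\label{prop:spine}
Let $S_1,\dots,S_r$ be components of $\partial M$ that have meridian systems. There
are disjoint graphs $G_1,\dots,G_r$ in the $2$-skeleton of $M^\circ$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item their union consists of straight normal arcs, at most ten in each triangle,
and of subsegments of edges that end at vertices of $M^\circ$ or at ends of these
arcs;
\item every handlebody $W$ with $M\subset W$ and $\partial W=S_i$ collapses to
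$G_i$.
\end{enumerate}
\end{proposition}

Assign to the edges $e$ positive numbers $w(e)$ that are linearly independent over
$\mathbb Q$. The \emph{weight} of a set $A$ meeting the edges in finitely many
interior points is $w(A)=\sum_e w(e)\,|A\cap e|$. Every non-empty family of such
sets has a member of least weight, and two sets of equal weight meet each edge the
same number of times.

\subsection{Meridians}
All curves considered here avoid the caps and are transverse to the edges. Fix $i$,
and choose a meridian system $\cC_i$ of $S_i$ of least weight. Any system of least
weight is normal. Removing a thin open neighborhood of $\cC_i$ from $S_i$ leaves a
sphere with holes $\Sigma$. For a boundary circle $x$ of $\Sigma$, let $\bar x$ be
the other copy of the same curve of $\cC_i$.

\begin{lemma}\label{lm:exchange}
If a simple closed curve $z\subset\intr\Sigma$ separates $x$ from $\bar x$, then
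$w(z)\geq w(x)$. If equality holds, one of the two sides of $z$ in $\Sigma$ is an
annulus containing no vertex of $M$.
\end{lemma}

\begin{proof}
Let $c$ be the curve of $\cC_i$ parallel to $x$. Replacing $c$ with $z$ gives a
meridian system, whence the inequality. In case of equality the new system has least
weight, so $z$ is normal, and $z\cup c$ meets each edge twice as often as $c$. By
(N1), $z$ and $c$ cobound an annulus with no vertices. It contains no other curve of
$\cC_i$, as these curves are independent in homology.
\end{proof}

A \emph{rung} is a component of the intersection of an edge with $\Sigma$ that has
both ends on $\partial\Sigma$. A \emph{ladder} between circles $x\neq y$ is either a
single rung joining them, or a rectangle formed by a row of gaps between parallel
normal arcs of $x$ and $y$, glued along rungs.

\begin{lemma}\label{lm:ladder}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
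\item No rung joins a circle to itself.
\item If there are rungs joining $x$ to $y$, then they, and all gaps between arcs of
$x$ and arcs of $y$, form a single ladder. It meets $x$ in a closed arc or point
$b(x,y)$, called a \emph{base}. The bases in $x$ are mutually disjoint.
\item We have $w(b(x,y))=w(b(y,x))$, and $w(b(x,y))\leq\frac12w(x)$ if
$y\neq\bar x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such a rung $f$ cuts $\Sigma$ in two. The piece containing $\bar x$ has a
boundary circle made of $f$ and a subarc of $x$. A curve parallel to it inside this
piece separates $x$ from $\bar x$ and is lighter than $x$, contradicting Lemma
\ref{lm:exchange}.

(ii) Two rungs $f,f'$ joining $x$ to $y$ cut $\Sigma$ into pieces $R_1,R_2$. Let
$x_j,y_j$ be the open arcs of $x,y$ in $R_j$, and let $\rho$ be the sum of the
weights of the edges containing $f$ and $f'$. Then
\[
w(x)=w(x_1)+w(x_2)+\rho,\qquad w(y)=w(y_1)+w(y_2)+\rho .
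\]
Let $z_{jk}\subset\intr\Sigma$ be the simple closed curve that runs next to $x_j$,
$f$, $y_k$ and $f'$. It misses $f,f'$ if $j=k$, and crosses each of them once
otherwise. Hence
\[
w(z_{11})+w(z_{22})=w(x)+w(y)-2\rho,\qquad w(z_{12})+w(z_{21})=w(x)+w(y).
\]
Suppose $y\neq\bar x$ and $\bar x,\bar y$ lie in different pieces, say
$\bar x\subset R_1$. Then $z_{11}$ separates $x$ from $\bar x$, and $z_{22}$
separates $y$ from $\bar y$, so the first identity contradicts Lemma
\ref{lm:exchange}.

We may therefore assume that either $y=\bar x$ or $\bar x,\bar y\subset R_1$. In
both cases $z_{12}$ separates $x$ from $\bar x$, and $z_{21}$ separates $y$ from
$\bar y$. The second identity forces $w(z_{12})=w(x)$. One side of $z_{12}$ contains
the vertices and the other boundary circles in $R_1$, and the other side contains
those in $R_2$. By Lemma \ref{lm:exchange}, one of $R_1,R_2$ is thus a disk with no
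vertices, and hence with no caps. By (i), the edges meet this disk in rungs from $x$
to $y$, which cut it into a row of gaps.

Now cut $\Sigma$ along all rungs from $x$ to $y$. If two of the regions were not
gaps, two rungs separating them would contradict the last paragraph. One region is
not a gap, since $\Sigma$ contains vertices. The others form the ladder. Every point
of $b(x,y)$ on an edge is the end of a rung leading to $y$, so distinct bases in $x$
are disjoint.

(iii) The equality holds because the two ends of a rung lie on the same edge. Let
$z$ be the frontier in $\Sigma$ of a regular neighborhood of the union of $x$, $y$
and the ladder. If $y\neq\bar x$, then $z$ separates $y$ from $\bar y$, so
$w(y)\leq w(z)=w(x)+w(y)-2w(b(x,y))$.
\end{proof}

\subsection{Disks}
Consider unions of disjoint proper disks that are transverse to the triangulation,
meet the plates in normal disks, and have boundary normally isotopic to
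$\cC_1\cup\dots\cup\cC_r$. Let $\cD$ be one of least weight and, subject to this,
with the fewest components of intersection with the triangles. We may assume
$\partial\cD=\cC_1\cup\dots\cup\cC_r$.

\begin{lemma}\label{lm:normal}
The surface $\cD$ is normal.
\end{lemma}

\begin{proof}
It meets triangles in arcs and tetrahedra in disks, for otherwise we could compress
it inside a triangle or tetrahedron and discard a sphere. Suppose one of these disks
meets an edge twice. Then, as usual, the tetrahedron contains a disk $\Delta$ with
interior disjoint from $\cD$, whose boundary is the union of an arc in $\cD$ and a
segment $\beta$ of an edge $e$ between consecutive points of $\cD$.

If $e\not\subset\partial M^\circ$, an isotopy across $\Delta$ lowers the weight. If
$e$ joins the two boundary circles of a band, this isotopy joins two adjacent normal
disks of the plate into one disk. That disk can be pushed out of the plate so as to
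miss all edges, and again the weight drops. If $e\subset\partial M$, then $\beta$
leaves the same side of the same disk at both ends, contradicting Lemma
\ref{lm:ladder}(i).
\end{proof}

We now use $\Pi$ and $h$ for the surface $\widetilde\cD$, whose boundary is the union
of the circles $x$. Let $D_x$ be the component of $\widetilde\cD$ bounded by $x$.
Each base $b(x,y)$ lies in $\Pi$; let $F(x,y)\subset D_x$ be the component of $\Pi$
containing it. Then $h(F(x,y))=F(y,x)\subset D_y$, so Lemma \ref{lm:ladder}(ii) gives
$F(x,y)\cap x=b(x,y)$.

\begin{lemma}\label{lm:holes}
The set $D_x-F(x,y)$ is connected.
\end{lemma}

\begin{proof}
Write $F=F(x,y)$ and suppose not. Since $x-b(x,y)$ is connected, some component
$\Delta$ of $D_x-F$ misses $x$, and it is an open disk because $F$ is connected. Such
components correspond to the boundary circles of a regular neighborhood of $F$ that
miss $x$. By (N2), there is a corresponding component $\Delta'$ of $D_y-h(F)$. Push
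$D_x$ across the gaps over $F$ until each $p\in F$ coincides with $h(p)$. Then
\[
D'=(D_x-\Delta)\cup\Delta',\qquad D''=(D_y-\Delta')\cup\Delta
\]
are normal surfaces homeomorphic to a disk, each disjoint from $\cD$, with boundaries
normally isotopic to $x$ and $y$. Either can replace the corresponding disk of $\cD$,
so $w(D')\geq w(D_x)$ and $w(D'')\geq w(D_y)$. As
$w(D')+w(D'')=w(D_x)+w(D_y)$, both are equalities.

Let $D$ be the disk of $\cD$ parallel to $D_x$. By (N1), a normal isotopy takes $D$ to
$D'$. It takes each cell $\tau$ of $D$ to a parallel cell $\tau'$ disjoint from
$\tau$. The side of $\tau$ on which $\tau'$ lies is the same for incident cells, so it
is the same for all cells. Along $\partial D$ it is the side of $D_x$.

Choose a normal disk $\sigma_x$ of $D_x$ that meets $F$ and has interior in $\Delta$,
and let $\sigma$ be the corresponding normal disk of $D$. Then $\sigma'$ comes from a
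normal disk of $\widetilde\cD$ other than $\sigma_x$, which is parallel to $\sigma$
and lies on the same side of it as $\sigma_x$. Thus $\sigma_x$ is covered, and so lies
in $F$, a contradiction.
\end{proof}

It follows that a regular neighborhood of $F(x,y)$ is a disk cut off from $D_x$ by one
arc. Collapsing the neighborhood onto $F(x,y)$ maps this arc onto $\fr F(x,y)$. Hence
$\fr F(x,y)$ is connected and contains the ends of $b(x,y)$. Moreover, there is a
retraction
\begin{equation}\label{eq:retraction}
\varrho\colon D_x\to F(x,y)\quad\text{with}\quad
\varrho\big(D_x-F(x,y)\big)\subset\fr F(x,y).
\end{equation}
Set
\[
Y_x=\Big(x-\bigcup_y b(x,y)\Big)\cup\bigcup_y\fr F(x,y).
\]
This is a connected graph made of normal arcs of $D_x$, and each of these arcs is a
side of an exposed disk.

\begin{lemma}\label{lm:meet}
Identify $D_x$ and $D_{\bar x}$ with the disk $D$ of $\cD$ between them. Then $Y_x$
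and $Y_{\bar x}$ have a common vertex.
\end{lemma}

\begin{proof}
Suppose they are disjoint. A point of $Y_{\bar x}\cap\partial D$ then lies in some
base $b(x,y)$. Put $U=F(x,y)$. As $Y_{\bar x}$ is connected and misses $\fr U$, we
have $Y_{\bar x}\subset U$. Likewise $Y_x\subset U'$ for some $U'=F(\bar x,z)$.

The connected set $D-U$ misses $\fr U'\subset Y_{\bar x}$. It meets $U'$, because the
points of $\partial D$ just outside $b(x,y)$ belong to $Y_x$. Hence $U\cup U'=D$. The
bases $b(x,y)$ and $b(\bar x,z)$ therefore cover $\partial D$, and they share a point
on an edge, so
\begin{equation}\label{eq:cover}
w(b(x,y))+w(b(\bar x,z))>w(x).
\end{equation}

If $y\neq\bar x$ and $z\neq x$, this contradicts Lemma \ref{lm:ladder}(iii). If
$y=\bar x$ and $z\neq x$, the left side of \eqref{eq:cover} is the total weight of the
disjoint bases $b(\bar x,x)$ and $b(\bar x,z)$, which is at most $w(x)$. The case
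$y\neq\bar x$, $z=x$ is symmetric.

Finally, let $y=\bar x$ and $z=x$. Then $h\colon U\to U'$ sends each open cell of $D$
in $U$ to a different one, so it has no fixed point. With $\varrho$ as in
\eqref{eq:retraction}, the Brouwer theorem gives $p\in D$ with $h(\varrho(p))=p$.
Necessarily $p\notin U$. But then
$p\in h(\fr U)=\fr U'\subset Y_{\bar x}\subset U$, a contradiction.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition \ref{prop:spine}]
Straighten all normal arcs of $\widetilde\cD$, and fix $i$. The edges cut $\Sigma$
into disks, so the union of $\partial\Sigma$ with the parts of edges in $\Sigma$ is a
connected graph. In this graph, replace each circle $x$ with $Y_x$, and keep from each
ladder only one outermost rung. Every remaining part of an edge that reaches $x$ does
so at a point of $Y_x$. We thus get a connected graph $Y$ in the $2$-sphere
$\Sigma\cup\bigcup_xD_x$.

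For each disk $D$ of $\cD$ with boundary in $S_i$, let $D\times I$ be the slab between
its two copies, and let $p_D\in D$ be the vertex given by Lemma \ref{lm:meet}. Take a
minimal subtree $T$ of $Y$ containing all points $p_D\times\partial I$, and set
\[
G_i=T\cup\bigcup_D\,(p_D\times I).
\]
A handlebody $W$ as in (ii) is the union of the slabs and a $3$-ball $B$ bounded by the
above sphere. Each slab collapses onto $(D\times\partial I)\cup(p_D\times I)$, and then
$B$ collapses onto the tree $T\subset\partial B$. This proves (ii).

The graphs $G_i$ have no vertices of valence one, and their normal arcs are sides of
exposed disks. In a family of parallel normal disks of $\widetilde\cD$, only the two
outermost are exposed. A triangle contains at most three families of parallel arcs,
and so at most six outermost arcs. For each of the at most two adjacent $3$-cells, at
most one of these families is shared by two families of disks, which accounts for two
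further arcs. This proves (i).
\end{proof}

\section{Cutting along a surface}\label{sec:cutting}

Let $V$ be a handlebody-knot and $X\subset\intr E(V)$ a non-empty compact
$3$-submanifold. We assume that $S=\partial X$ has no sphere components and is
incompressible in $E(V)$, and that $M=\sphere-\intr X$ is connected. Then
$n=c(V)\geq1$.

Take $V',\Gamma,Q,K$ from Lemma \ref{lm:model}. Since $E(V)$ is irreducible, $X$ can be
isotoped off the disks in that lemma, and hence into $E(V')$. The manifold
$\sphere-\Gamma$ is irreducible, and $S$ is incompressible in it. Among the surfaces in
$\intr Q-\Gamma$ that are transverse to $K$ and isotopic to $S$ in $\sphere-\Gamma$,
choose one with the fewest points on edges. It may be taken normal, with each normal
disk a union of one or two flat triangles; see \cite[Section 2]{Lac:14a}. We denote it
again by $S$, and take $V'$ thin enough to miss $S$ and all gaps.

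The two \emph{sides} of $S$ are $X$ and $E(V)-\intr X$. The inclusion
$E(V')\subset E(V)$ is $\pi_1$-injective, as are the inclusions of the sides. Whether a
path in one side is essential therefore does not depend on which of these spaces is
used.

\subsection{Depth}
Identify $\widetilde S$ with $\partial M\sqcup\partial X$. Take a union of gaps lying
in $M$, or in $X$. Its regular neighborhood $\cB$ in that manifold is an $I$-bundle over
a compact surface, which we call a \emph{parallelity bundle}, as in \cite{Lac:09}. Its
horizontal boundary is $\partial_h\cB=\cB\cap S$, and its frontier consists of vertical
annuli. These annuli miss the edges of $K$, whereas every component of $\partial_h\cB$
meets an edge. The isotopies used below are Lackenby's annular simplifications
\cite{Lac:09}.

\begin{lemma}\label{lm:fibers}
If $\cB$ is a connected parallelity bundle and $\partial_h\cB$ contains a loop that is
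essential in $S$, then the fibers of $\cB$ are essential.
\end{lemma}

\begin{proof}
Suppose they are not. Assume first that a frontier annulus $A$ has boundary essential
in $S$. By (A1), $A$ is parallel to an annulus $A'\subset S$. If the region between them
contains $\cB$, then $A'$ meets an edge. If it does not, push a vertical finger of $A$
into $\cB$, past a fiber lying on an edge; then $A$ still misses the edges and the new
$A'$ meets one. In both cases, replacing $A'$ with $A$ is an isotopy of $S$ that removes
points on edges, a contradiction.

Otherwise all boundary curves of $\partial_h\cB$ are inessential. Some component $F$ of
$\partial_h\cB$ is then a component $S_0$ of $S$ with disjoint disks removed. As the
fibers are inessential and $S$ is incompressible, the map exchanging the ends of the
fibers restricts to an embedding $F\to S_0$ that is homotopic to the inclusion. This
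embedding reverses orientation, which is impossible because $F$ contains two curves
with intersection number one.
\end{proof}

Let $\varphi\colon\Pi\to\widetilde S$ be $h$ followed by the exchange of the two copies
of $S$. It moves a co-oriented cell to the next parallel cell and keeps its
co-orientation. Let $F_j$ be the domain of $\varphi^j$, so that
$\Pi=F_1\supset F_2\supset\cdots$. The \emph{depth} of $S$ is the least $k\geq1$ such
that every loop in $F_k$ is inessential in $\widetilde S$. Since $S$ is incompressible,
a loop $\gamma\subset\Pi$ is essential if and only if $\varphi(\gamma)$ is.

\begin{lemma}\label{lm:depth}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $(X,S)$ or $(E(V)-\intr X,S)$ is anannular, the depth is at most $2$.
\item If $V$ is atoroidal and $S$ is connected of genus $g\geq2$, the depth is at most
$16g$.
\end{enumerate}
\end{lemma}

\begin{proof}
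(i) Let $\gamma\subset F_2$ be an essential loop. The fibers over $\gamma$ and over
$\varphi(\gamma)$ sweep out two singular annuli, one on each side of $S$. Their spanning
arcs are essential by Lemma \ref{lm:fibers}, so neither side is anannular by (A2).

(ii) Take a regular neighborhood of $F_j$ in $\widetilde S$, discard the components that
contain no essential loop, and fill in the complementary disks. Call the result
$\Phi_j$. As $F_{j+1}$ and $\varphi(F_{j+1})$ both lie in $F_j$, (N2) shows that the
inclusion and $\varphi$ induce $\pi_1$-injective embeddings $\Phi_{j+1}\to\Phi_j$.

A \emph{cycle} is a sequence $\gamma_i$, $i\in\mathbb Z/m$, of essential simple closed
curves in $\Phi_1$ such that $\varphi(\gamma_i)$ is isotopic to $\gamma_{i+1}$ in
$\widetilde S$. We claim that there is no cycle. Otherwise, glue the vertical annuli over
the $\gamma_i$ to the tracks of these isotopies. Going around twice if necessary, we
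obtain a map of a torus to $E(V)$, and so commuting elements $a,b\in\pi_1(E(V))$.

Let this group act on the Bass-Serre tree dual to $S$. The element $a$, represented by
$\gamma_0$, has infinite order and fixes an edge. By Lemma \ref{lm:fibers}, $b$ is
represented by a concatenation of essential paths lying alternately on the two sides of
$S$, so it acts as a non-trivial translation. Thus $\langle a,b\rangle\cong\mathbb Z^2$
fixes no vertex. The image of $\pi_1(\partial V)$ does fix a vertex, so $V$ is not
atoroidal. This proves the claim.

Let $\Phi_j^-$ be the union of the components of $\Phi_j$ with negative Euler
characteristic. Let $\mu_j$ be the number of pairs of pants plus the number of interior
curves in a pants decomposition of $\Phi_j^-$; then $\mu_j\leq10(g-1)$. Given a
$\pi_1$-injective embedding $\Phi_{j+1}^-\to\Phi_j^-$, a pants decomposition of the image
extends to one of $\Phi_j^-$. Hence $\mu_{j+1}\leq\mu_j$, and in case of equality the
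embedding is isotopic to a homeomorphism.

Choose $j\leq10g$ with $\mu_{j+1}=\mu_j$. If $\mu_j>0$, then $\varphi$ permutes the
boundary curves of $\Phi_{j+1}^-$ up to isotopy, which gives a cycle. So $\Phi_j$
consists of annuli, whose cores fall into at most $6g-6$ isotopy classes. If
$\Phi_{j+6g}$ contained an essential simple closed curve $\gamma$, two of the curves
$\gamma,\varphi(\gamma),\dots,\varphi^{6g}(\gamma)\subset\Phi_j$ would be isotopic, again
giving a cycle. Therefore $\Phi_{j+6g}$ is empty.
\end{proof}

\subsection{Removing the deep gaps}

\begin{proposition}\label{prop:plated}
Suppose $S$ has depth at most $k$. After an ambient isotopy, either $M$ or $M$ minus an
open ball has a plated triangulation in which $M^\circ$ is a subcomplex of a linear
subdivision of $K$, with $O(k^3)$ simplices in each tetrahedron of $K$.
\end{proposition}

\begin{proof}
The \emph{pieces} of $M$ are the components of its intersections with the tetrahedra. A
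piece is \emph{deep} if it is a gap with at least $k$ normal disks of its parallel family
in $S$ on either side. Let $R$ be the union of the deep pieces and $\cB$ a regular
neighborhood of $R$ in $M$. Since $R\cap\partial M\subset F_k$, every component of
$\partial_h\cB$ lies in a disk in $S$ bounded by one of its own boundary curves.

Let $\Delta$ be maximal among the disks in $S$ bounded by boundary curves of
$\partial_h\cB$. The component of $\partial_h\cB$ containing $\partial\Delta$ lies in
$\Delta$. Let $A$ be the frontier annulus containing $\partial\Delta$, and let
$\Delta'\subset S$ be the disk bounded by its other boundary curve. Suppose
$\Delta'\subset\Delta$. Replacing $\Delta$ with the disk $A\cup\Delta'$ is then an isotopy
of $S$, by irreducibility. It discards the annulus between $\partial\Delta$ and
$\partial\Delta'$, which contains a component of $\partial_h\cB$ and hence a point on an
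edge. This contradicts the choice of $S$.

By maximality, $\Delta$ and $\Delta'$ are therefore disjoint. The sphere
$\Delta\cup A\cup\Delta'$ bounds a ball $P$ in $\sphere-\Gamma$. As no component of $S$
lies in a ball in $\sphere-\Gamma$, we have $P\subset M$ and
$P\cap S=\Delta\cup\Delta'$. Thus $P$ is a $2$-handle, attached to the rest of $M$ along
$A$, and it contains every component of $\cB$ that meets $\Delta$.

Two such balls have equal or disjoint frontiers and both miss $\Gamma$, so they are nested
or disjoint. The maximal ones are thus disjoint $2$-handles that cover $\cB$. Let
$M^\circ$ be the closure of their complement in $M$, with the open ball $\sphere-Q$ removed
if it lies there.

We now triangulate $M^\circ$. In each tetrahedron, the pieces that are not deep are bounded
by normal disks among the first $k$ and the last $k$ of at most five families. These disks
lie in $O(k)$ planes. Cut each tetrahedron by its planes, cut each triangle and edge by the
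planes of the $O(1)$ tetrahedra containing it, and cone off the resulting convex cells in
order of increasing dimension. This gives a linear subdivision of $K$ with $O(k^3)$
simplices in each tetrahedron.

The union $U$ of the pieces that are not deep is a subcomplex, and so is $U\cap R$. We may
take $\cB$ to be the union of $R$ and the second derived neighborhood of $U\cap R$ in $U$.
Then $M^\circ$ and the attaching annuli are subcomplexes of the second barycentric
subdivision. After two more barycentric subdivisions, the simplicial neighborhood of one
boundary circle in each attaching annulus is a band. Thinning each $2$-handle so that it is
attached along this band changes $M$ by an ambient isotopy.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{teo:general}
Let $X_1,\dots,X_r$ be the components of $X$. Suppose that each $W_i=\sphere-\intr X_i$ is
a handlebody, that each $\partial X_i$ has a meridian system in $M$, and that $S$ has depth
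at most $k$. Then
\[
c(W_1)+\cdots+c(W_r)=O\big(k^6\,c(V)\big).
\]
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:spine} to the plated triangulation of Proposition
\ref{prop:plated}; removing a ball does not affect meridian systems. Since $W_i$ collapses
to $G_i$, it is isotopic to a regular neighborhood of $G_i$ in $\sphere$. Each tetrahedron
of $K$ meets $O(1)$ others, so by Proposition \ref{prop:spine}(i) it contains $O(k^3)$ of
the straight segments of $G_1\cup\dots\cup G_r$. By Lemma \ref{lm:count}, this union has a
diagram with $O(k^6n)$ crossings. It contains diagrams of all the $G_i$, and no two of these
share a crossing.
\end{proof}

\section{One-sums}\label{sec:sums}

\begin{proof}[Proof of Theorem \ref{teo:sum}]
Let $V=V_0\onesum\cdots\onesum V_r$, with $V_1,\dots,V_r$ attached to $V_0$ inside disjoint
balls. The boundaries of the balls meet $E(V)$ in disks, which cut it into copies of
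$E(V_0),\dots,E(V_r)$. For $i\geq1$, let $X_i$ be the copy of $E(V_i)$ with an open collar of
its boundary removed. Then $S_i=\partial X_i$ is incompressible in $E(V)$, and
$\sphere-\intr X_i$ is isotopic to $V_i$. Put $X=X_1\cup\dots\cup X_r$. A complete system of
meridian disks of $V_i$ that avoids the attaching disk extends across the collar, so $S_i$
has a meridian system in $M$.

The manifold $E(V)-\intr X$ is a boundary connected sum of $E(V_0)$ and the products
$S_i\times I$. Its fundamental group is
\[
\pi_1(E(V_0))*\pi_1(S_1)*\cdots*\pi_1(S_r).
\]
If an element $u$ conjugates a non-trivial element of $\pi_1(S_i)$ into $\pi_1(S_j)$, then
$i=j$ and $u\in\pi_1(S_i)$. So every incompressible annulus on this side with boundary in
$S$ has an inessential spanning arc, and this side is anannular by (A1). By Lemma
\ref{lm:depth}(i), Theorem \ref{teo:general} applies with $k=2$.
\end{proof}

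\begin{proof}[Proof of Corollary \ref{cor:sum}]
The upper bound is obtained by joining minimal diagrams with edges. By Tsukui's theorem, each
$V_i$ is a $1$-sum of trivial and $\partial$-irreducible handlebody-knots. By the upper bound,
$c(V_i)$ is at most the sum of the crossing numbers of the latter. Now apply Theorem
\ref{teo:sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:stable}]
Let $V=V_1\onesum V_2$, and regard $E(V_1)$ as a boundary connected summand of $E(V)$. Cut
$E(V_1)$ along disks until its boundary is incompressible, discard the balls, and remove an
open collar; call the result $X$. If $X$ is empty, then $E(V_1)$ is a handlebody, and $V_1$ is
trivial by Waldhausen's theorem on Heegaard splittings of $\sphere$; see \cite{Sch:02}.

Suppose $X$ is not empty. The manifold $M=\sphere-\intr X$ is obtained from a copy of $V_1$ by
attaching $2$-handles and $3$-handles, so it is connected. The surface $S=\partial X$ is
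incompressible in $E(V)$, and the groups of its components are distinct factors in a free
product decomposition of $\pi_1(E(V)-\intr X)$. As in the proof of Theorem \ref{teo:sum}, the
depth is at most $2$.

Let $G$ be the $1$-skeleton of the connected complex $M^\circ$ of Proposition
\ref{prop:plated}, and let $H$ be a regular neighborhood of $G$. By Lemma \ref{lm:count},
$c(H)=O(c(V))$. Up to isotopy, $M$ is obtained from $H$ by attaching $2$-handles for the
triangles and plates, and $3$-handles for the tetrahedra and for the removed ball, if any.

Thus $V_1$ and $H$ are the handlebodies of two Heegaard splittings of $M$, both having
$\partial M$ on the other side. By the Reidemeister-Singer theorem (see \cite{Sch:02}), the
splittings become isotopic after stabilizations. A stabilization changes the handlebody by a
$1$-sum with $O_1$. Hence $V_1\onesum O_m$ is isotopic to $H\onesum O_{m'}$ for some $m,m'$,
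and so $c(V_1\onesum O_m)\leq c(H)$.
\end{proof}

\section{Companions}\label{sec:companions}

\begin{proof}[Proof of Theorem \ref{teo:companion}]
Take $X=E(W)$, so that $M=W$. Part (i), and part (iii) for $g\geq2$, follow from Lemma
\ref{lm:depth} and Theorem \ref{teo:general}. It remains to prove (ii). As in \cite{Lac:14b},
we pass to an innermost companion.

By Kneser-Haken finiteness, $V$ has a genus one companion $W'\subset W$ such that the boundary
of every genus one companion in $\intr W'$ is parallel to $\partial W'$. The core of $W'$ does
not lie in a ball in $W$, so it is either a core of $W$ or a satellite of one. Hence
$c(W)\leq10^{13}c(W')$ by \eqref{eq:satellite}. By (i), it suffices to show that
$(W'-\intr V,\partial W')$ is anannular.

Let $A$ be an incompressible annulus in $W'-\intr V$ with boundary in $\partial W'$. It cuts
$W'$ into pieces $Y_1\supset V$ and $Y_2$, each bounded by a torus. The manifold
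$E(Y_1)=E(W')\cup Y_2$ lies in $E(V)$ and contains the incompressible torus $\partial W'$, so
it is not a solid torus. Therefore $Y_1$ is a knotted solid torus. If $\partial Y_1$ were
compressible in $Y_1-V$, then $V$ would lie in a ball in $Y_1$, and $\partial W'$ would lie in
a ball in $E(V)$, which is impossible. So $Y_1$ is a companion of $V$.

By the choice of $W'$, the inclusion $E(W')\subset E(Y_1)$ induces an isomorphism of
fundamental groups. The annulus $A_2=Y_2\cap\partial W'$ is incompressible in $E(V)$, so by van
Kampen's theorem $\pi_1(A_2)\to\pi_1(Y_2)$ is onto. Hence $Y_2$ is a solid torus through which
$A$ is parallel to $A_2$.
\end{proof}

Recall that a \emph{$2$-sum} of a spatial graph $\Gamma_0$ and a knot $L$ is obtained by tying
$L$ in an edge of $\Gamma_0$.

\begin{corollary}\label{cor:twosum}
Suppose $V$ has a spine that is a $2$-sum of $\Gamma_0$ and $L$ along an edge whose meridian
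is non-trivial in $\pi_1(E(\Gamma_0))$. Then $c(L)\leq C\,c(V)$.
\end{corollary}

\begin{proof}
We may assume that $L$ is non-trivial. The exterior $E(V)$ is the union of $E(\Gamma_0)$ and
$E(L)$ along an incompressible annulus. Pushing $E(L)$ into the interior of $E(V)$ therefore
exhibits a regular neighborhood of $L$ as a companion of $V$, and Theorem
\ref{teo:companion}(ii) applies.
\end{proof}

\end{document}
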